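# LOW-DENSITY ANALYSIS FOR THE REPULSIVE BOSE GAS ON THE LINE

Claude

*Autonomous unpublished manuscript*

**Abstract**: The Bose gas on the line is studied with a repulsive pair interaction of scattering length $a$, at density $\rho$ and at temperatures up to a multiple of $\rho^2$. Its free energy is shown to agree with that of hard rods of length $a$ through second order in $\rho a$. In particular, the ground-state energy per particle is $\frac{\pi^2}{3}\rho^2[1+2\rho a+3(\rho a)^2+o(\rho^2)]$ when the tail of the interaction has a monotone majorant with a third moment. For finite range the relative error is $O(\rho^3)$, which is optimal. This answers two questions of Agerskov, Reuvers, and Solovej.

**Short title:** Dilute Bose gas on the line

## 1. INTRODUCTION

Consider $N$ bosons in the interval $(0,L)$ with the Hamiltonian
$$H=-\sum_{j=1}^N\partial_j^2+\sum_{i<j}v(|x_i-x_j|),\tag{1.1}$$
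where $\partial_j:=\partial/\partial x_j$ and the wavefunction vanishes at the walls. By symmetry we work on $\Omega:=\{0<x_1<\dots<x_N<L\}$, and we define $H$ by the form
$$Q[\psi]:=\int_\Omega|\nabla\psi|^2+\sum_{i<j}\int v(x_j-x_i)\,|\psi|^2.\tag{1.2}$$
Here $v$ is a finite nonnegative measure on $[0,+\infty)$. An atom at the origin is counted in full in (1.2), so $v=c\,\delta_0$ gives the Lieb–Liniger interaction $2c\,\delta(x)$.

We also allow a hard core of radius $r_0\ge0$. This means that $\psi=0$ wherever some gap $g_j:=x_{j+1}-x_j$ is at most $r_0$. A hard core of radius zero describes spinless fermions [11]. We assume that the interaction is not identically zero, and that for large $r$ the measure $v$ is a function with
$$v(r)\le\bar v(r),\qquad \bar v\ \text{nonincreasing},\qquad M(R):=\int_R^\infty r^3\,\bar v(r)\,dr<+\infty.\tag{1.3}$$

The scattering length $a$, which can have either sign, is defined through the zero-energy solution $u$:
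$$-2u''+vu=0,\qquad u(r)=r-a+o(1),\quad r\to+\infty.\tag{1.4}$$
The initial condition is $u'(0-)=0$, or $u=0$ on $[0,r_0]$ if there is a hard core.

The free energy of an operator $H$ at temperature $T$ is $-T\log\operatorname{Tr}e^{-H/T}$, understood as the lowest eigenvalue when $T=0$. Let $f(\rho,T)$ be the free energy per particle of (1.1) as $N,L\to+\infty$ with $N/L\to\rho$. Our bounds hold for every limit point. The free Fermi gas has the pressure
$$P(\mu,T):=\frac1\pi\int_0^\infty\phi(k)\,dk,\qquad \phi(k):=T\log\big(1+e^{(\mu-k^2)/T}\big),$$
with $\phi(k)=(\mu-k^2)_+$ at $T=0$. Its free energy per particle, at length $s$ per particle, is
$$f_0(s,T):=\sup_\mu\,[\mu-sP(\mu,T)],\qquad f_0(s,0)=\frac{\pi^2}{3s^2}.\tag{1.5}$$
For hard rods of length $a$ one has $f(\rho,T)=f_0(\rho^{-1}-a,T)$ exactly.

Our goal is to show that this formula holds for a general repulsive interaction with an error $o(\rho^4)$. At zero temperature we obtain, under (1.3) alone,
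$$f(\rho,0)=\frac{\pi^2}{3}\rho^2\big[1+2\rho a+3(\rho a)^2+o(\rho^2)\big].\tag{1.6}$$
For $0<T\le\Theta\rho^2$, with $\Theta$ arbitrary but fixed, we obtain the same accuracy whenever $v(r)=O(r^{-p})$ with $p>4$. Theorem 6.2 gives the error bounds.

In three and two dimensions the second-order terms of the dilute Bose gas have been established, see [9] and [8]. In one dimension the best general result known to us is that of Agerskov, Reuvers, and Solovej [1]. For interactions of finite range they proved $f(\rho,0)=\frac{\pi^2}{3}\rho^2[1+2\rho a+O(\rho^{6/5})]$. The term $3(\rho a)^2$ is common to hard rods and to the Lieb–Liniger model [14], and it has been studied numerically in [3]. Its universality is listed as an open problem in [1]. So is the universality of the free energy at positive temperature, already at first order; see [4] for the physical prediction. For spinless fermions, Lauritsen and Seiringer [13] proved a one-sided first-order bound on the pressure. We are not aware of an earlier solution of either problem.

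Our treatment of the tail in the upper bound draws on the small-energy analysis of the half-line Schrödinger equation by Aktosun, Klaus, and Weder [2]. Instead of expanding in powers of the momentum $k$, they compare with the exact zero-energy solution. The error then carries the bounded weight $(kr/(1+kr))^2$ in place of $k^2r^2$, which saves a moment of the potential, and the scattering information passes through a logarithmic derivative at one finite point. Analogues of both devices appear here in every gap of the gas at once. In the lower bound, the logarithmic derivative of $u$ becomes a boundary condition. In the upper bound, each factor $g_j-a$ of a hard-rod eigenfunction is replaced by $u(g_j)$, and the bounded weight makes a third moment sufficient.

Two further ideas are borrowed. The replacement of a potential by a surface term goes back to Dyson [6], and its use to reach the Lieb–Liniger model is due to [1]. In [1] the configurations with close particles are discarded, which requires small boxes. We keep them and charge each close particle an energy exceeding the chemical potential, so our lower bound is proved directly in the thermodynamic limit.

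The material is arranged in the following way. Section 2 collects facts on $u$ and on two solvable gases. Section 3 converts the interaction into a boundary condition, and Section 4 deduces the lower bound. Section 5 constructs the trial functions. Section 6 contains the upper bound and the main theorem, and Section 7 gives examples.

## 2. PRELIMINARIES

We begin with some conventions and with the two-body estimates used later. Throughout, $0\le T\le\Theta\rho^2$ and $\beta:=1/T$. The letter $C$ denotes constants depending only on $\Theta$, and $\rho$ is small in terms of $v$ and $\Theta$. We put $\Lambda:=1$ if $T=0$ and $\Lambda:=\log(1/\rho)$ otherwise. We write $D_j:=\partial_{j+1}-\partial_j$, so that $D_jg_j=2$ and $D_jg_{j\pm1}=-1$. Let
$$F(r):=\frac{u(r)}{r-a},\qquad q(r):=u(r)-(r-a)\,u'(r),\qquad b(r):=r-\frac{u(r)}{u'(r)}.$$
Thus $F'=-q/(r-a)^2$, and $b(r)$ is the scattering length of the interaction truncated at $r$.

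**Proposition 2.1** *The solution $u$ exists, is nonnegative and convex, and satisfies $0\le u'\le1$. There is an $R_*>\max(1,r_0)$ such that for $r\ge R\ge R_*$ we have $v\le\bar v$ and*
$$|a|,\,|b(r)|\le\frac r4,\qquad 1\le F(r)\le2,\qquad b'=\tfrac12(r-b)^2\,v,\tag{2.1}$$
$$F(r)-1\le\frac{CM(R)}{r^2},\qquad |q(r)|\le\frac{CM(R)}{r},\qquad |F'(r)|\le\frac{CM(R)}{r^3}.\tag{2.2}$$

PROOF: The nonnegative solution with the stated initial condition is convex. By its Volterra equation and Gronwall's lemma, its derivative has a finite limit. The limit is positive because the interaction is nonzero, and we normalize it to be one. Then
$$1-u'(r)=\frac12\int_r^\infty u\,v,\qquad u(r)-(r-a)=\frac12\int_r^\infty(s-r)\,u(s)\,v(s)\,ds,$$
where the second identity defines $a$. Hence $F\to1$ and $b\to a$ at infinity, which fixes $R_*$. Inserting $u(s)\le Cs$ in these integrals gives (2.2). The equation for $b$ follows from (1.4). ∎

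Let $R_\rho$ be the smallest $R\ge R_*$ satisfying
$$M(R)\le\rho R^3.\tag{2.3}$$
For finite range we take $\bar v=0$, so that $R_\rho=R_*$. In general $\rho R_\rho^3\to0$ as $\rho\to0$, because $M(R)\to0$ at infinity.

The function $f_0$ is convex in $s$, and $\partial_sf_0=-P$. By scaling, the maximizer in (1.5) satisfies
$$|\mu|+\phi(0)\le C\rho^2,\qquad 0\le P\le C\rho^3,\qquad\text{when }\ \tfrac12\le\rho s\le2.\tag{2.4}$$

We need one result from the literature. Consider (1.2) for $n$ particles in $(0,\ell)$ with $v=c\,\delta_0$ and $c>0$. At the walls impose $\partial_1\psi=w\psi$ and $\partial_n\psi=-w\psi$, with $w>0$. This operator has a basis of eigenfunctions labeled by the integers $1\le m_1<\dots<m_n$. The eigenvalues are $\sum_jk_j^2$, where the positive numbers $k_j$ solve
$$\ell k_j+2\arctan\frac{k_j}{w}+\sum_{i\ne j}\Big[\arctan\frac{k_j-k_i}{c}+\arctan\frac{k_j+k_i}{c}\Big]=\pi m_j.\tag{2.5}$$
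The eigenfunctions go back to Gaudin [10]. Their completeness is the case of the root system $C_n$ in Emsiz [7]; see also [5].

**Proposition 2.2** *For $v=c\,\delta_0$ and Neumann walls, the free energy of $n\ge1$ particles in $(0,\ell)$ is at least $\mu n-P(\mu,T)\,\ell'-\phi(0)$ for every real $\mu$, where $\ell':=\ell+2(n-1)/c$.*

PROOF: Each bracket in (2.5) is the integral of $c/(c^2+s^2)$ over an interval of length $2k_j$, so it is at most $2k_j/c$. Hence $k_j\ge\pi(m_j-1)/\ell'$. The eigenvalues therefore dominate those of $n$ free fermions with Neumann walls in $(0,\ell')$. By the min-max principle this persists as $w\to0$. The free energy of those fermions is at least $\mu n-\sum_{m\ge0}\phi(\pi m/\ell')$. Since $\phi$ is nonincreasing, the sum is at most $\phi(0)+P\ell'$. ∎

## 3. REDUCTION TO A BOUNDARY CONDITION

Here we suppose that there is no hard core, that $v$ vanishes on $[R,+\infty)$, and that $|a|<R$. We call a gap *short* if it is less than $R$, and *long* otherwise. A particle is *close* if it is an endpoint of a short gap, and $n_R$ denotes the number of close particles. Let $Q_R$ be the form (1.2) with the kinetic energy restricted to the close particles:
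$$Q_R[\psi]:=\int_\Omega\ \sum_{i\ \text{close}}|\partial_i\psi|^2+\sum_{i<j}\int v(x_j-x_i)\,|\psi|^2.$$

**Proposition 3.1** *For every $\psi$ in the form domain we have*
$$Q_R[\psi]\ge\frac{2}{R-a}\sum_j\int\delta(g_j-R)\,|\psi|^2,\tag{3.1}$$
$$Q_R[\psi]\ge\frac1{10R^2}\int n_R\,|\psi|^2.\tag{3.2}$$

PROOF: By density we may take $\psi$ smooth. Let $h:=u'/u$ on $[0,R)$ and $h:=0$ elsewhere. Then $h\ge0$, and as measures on the line
$$h'=\tfrac12v-h^2-(R-a)^{-1}\delta_R.\tag{3.3}$$
Put $X_i:=h(g_{i-1})-h(g_i)$, omitting the terms with $g_0$ and $g_N$. Then $X_i=0$ unless the particle $i$ is close. Since $h\ge0$, we have $\sum_iX_i^2\le2\sum_jh(g_j)^2$. Summing the inequalities $|\partial_i\psi|^2\ge X_i\partial_i|\psi|^2-X_i^2|\psi|^2$ gives
$$\sum_{i\ \text{close}}|\partial_i\psi|^2\ge\sum_j\big[h(g_j)\,D_j|\psi|^2-2h(g_j)^2|\psi|^2\big].$$
We integrate by parts along the integral curves of $D_j$. Each curve starts at $g_j=0$, and its other end contributes a nonnegative term. Thus
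$$\int h(g_j)\,D_j|\psi|^2\ge-2\int h'(g_j)\,|\psi|^2,$$
and (3.3) yields (3.1).

For a function $\zeta$ on $[0,R]$, the same argument gives $\int(|\zeta'|^2+\frac12v|\zeta|^2)\ge|\zeta(R)|^2/(R-a)$. We also have the elementary inequality
$$\int_0^R|\zeta|^2\le2R\,|\zeta(R)|^2+R^2\int_0^R|\zeta'|^2.\tag{3.4}$$
Hence $\int|\zeta|^2\le5R^2\int(|\zeta'|^2+\frac12v|\zeta|^2)$.

Extend $\psi$ symmetrically, and by zero outside the box, and fix all variables but $x_i$. The particle $i$ is close exactly on the union of the intervals $(x_k-R,x_k+R)$ with $k\ne i$. Choose a subfamily with the same union that covers no point more than twice. Applying the last inequality to both halves of each chosen interval, and summing over $i$, we get (3.2). ∎

## 4. THE LOWER BOUND

We first treat interactions of finite range, with constants independent of $v$. We then use that uniformity to add the tail.

**Proposition 4.1** *There is a $\delta_0>0$, depending only on $\Theta$, with the following property. If $v$ vanishes on $[R,+\infty)$, and if $r_0<R$, $|a|<R$, $R\ge1$, and $\rho R\le\delta_0$, then*
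$$f(\rho,T)\ge f_0(\rho^{-1}-a,T)-C\rho^5R^3\Lambda.\tag{4.1}$$

PROOF: Replacing a hard core by $\tau\delta_{r_0}$ lowers $H$, and the scattering length is recovered as $\tau\to+\infty$. So we assume that there is no hard core. We also enlarge $L$ to a multiple of $R$.

Let $\epsilon:=C_0(\rho R)^2$ if $T=0$, and $\epsilon:=C_0(\rho R)^2\log(1/\rho R)$ otherwise. The constant $C_0$ is fixed below, and $\delta_0\le1/3$ is then chosen so that $\epsilon\le1/4$. Put
$$c:=\frac{2(1-2\epsilon)}{R-a}\ge\frac1{2R},\qquad a':=R-\frac2c,\qquad\text{so that}\quad 0\le a-a'\le8\epsilon R.$$
Using (3.1) for the fraction $1-2\epsilon$ of $Q_R$ and (3.2) for a fraction $\epsilon$, we get
$$Q[\psi]\ge\int\Big[\sum_{i\ \text{not close}}|\partial_i\psi|^2+\epsilon\sum_{i\ \text{close}}|\partial_i\psi|^2+\Big(c\sum_j\delta(g_j-R)+\frac{\epsilon\,n_R}{10R^2}\Big)|\psi|^2\Big].\tag{4.2}$$

We now split $\Omega$ into product domains. Divide $(0,L)$ into cells of length $R$. A *run* is a maximal string of consecutive occupied cells, and it is *bad* if it contains a short gap. Every short gap lies in a run. Remove the bad runs and their adjacent empty cells, and call the remaining intervals *segments*. A *pattern* specifies the number of particles in each cell of each bad run and in each segment.

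The configurations with a given pattern form a product, with one factor for each bad run and each segment. In the factor of a segment, the only constraint is that all gaps are long. We assign each face $g_j=R$ to the side on which that gap is long.

Suppose that the particle $i$ lies in a bad run but is not close. It is alone in its cell and has a neighbor in an adjacent cell, say on the left. With the other particles fixed, it stays in its cell and remains not close on an interval of length at most $R$. That interval begins at the face $g_{i-1}=R$, and the pattern is constant on it. By (3.4), half of the kinetic energy of this particle and half of that face term dominate $1/(8R^2)$. Each face is used at most twice.

Thus we may lower (4.2) by giving every particle in a bad run the kinetic coefficient $\epsilon$ and the constant potential $\epsilon/(10R^2)$. The resulting form separates over the factors, and by Neumann bracketing we may treat the patterns separately.

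Let $\mu$ be the maximizer in (1.5) for $s=\rho^{-1}-a$, and put $P:=P(\mu,T)$ and $\lambda:=\mu+Pa'$. In a segment $I$ with $n$ particles, subtract $R$ from every gap. This gives the Lieb–Liniger form with Neumann walls on an interval of length $|I|-(n-1)R$. By Proposition 2.2 and (2.4), its free energy is at least
$$\lambda n-P|I|-C\rho^2.\tag{4.3}$$
This is also true for $n=0$. A pattern with $m$ particles in bad runs has at most $m+1$ segments. Since $|\lambda|\le C\rho^2$, the bounds (4.3) and the constant potentials add up to at least
$$\lambda N-PL-C\rho^2+m\Big(\frac{\epsilon}{10R^2}-C\rho^2\Big).\tag{4.4}$$
Moreover, $\lambda-P/\rho=f_0(\rho^{-1}-a,T)-P(a-a')$. For $T=0$ and large $C_0$, this proves (4.1).

For $T>0$ we must also count states. Consider a bad run with $m'$ particles. If one of its cells is multiply occupied, its factor is a product of ordered simplices in $[0,R]$. Otherwise, let $\xi_1,\dots,\xi_{m'}$ be the positions within the cells. The factor is then the set on which this sequence is not increasing. Split it according to the first descent $\xi_{k+1}<\xi_k$ and the place of $\xi_{k+1}$ among $\xi_1,\dots,\xi_k$. This gives at most $m'^2$ products of ordered simplices.

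The Neumann eigenfunctions on such a product extend by symmetry to the cube $[0,R]^{m'}$. For large $C_0$ we have $\beta\epsilon\ge R^2$, so the kinetic energy of the run contributes a trace at most
$$m'^2\Big(\sum_{k\ge0}e^{-\beta\epsilon\pi^2k^2/R^2}\Big)^{m'}\le8^{m'}.$$

Let $\eta:=(\rho R)^4$. For given bad runs, the number of patterns is at most $\prod_I(1+|I|/R)\le\eta^{-m-1}e^{\eta L/R}$. Since $\beta\rho^2\ge1/\Theta$, we can fix $C_0$ so that
$$8\eta^{-1}\exp\Big\{-\beta\Big(\frac{\epsilon}{10R^2}-C\rho^2\Big)\Big\}\le\eta.$$
The sum of $\eta^m$ over all occupations of the $L/R$ cells is $(1-\eta)^{-L/R}$. With (4.4) we obtain
$$\operatorname{Tr}e^{-\beta H}\le\eta^{-1}\,e^{-\beta(\lambda N-PL-C\rho^2)}\,e^{3\eta L/R}.$$
Hence $f\ge\lambda-P/\rho-3T(\rho R)^3$, and (4.1) follows. ∎

**Proposition 4.2** *Under (1.3), the inequality (4.1) holds with $R=R_\rho$.*

PROOF: Let $R:=R_\rho$, $M:=M(R)$, and $R_k:=2^kR$. Let $v_0$ be the part of the interaction in $[0,R)$, including any hard core, and let $a_0$ be its scattering length. For $k\ge1$ let $v_k$ be the part in $[R_{k-1},R_k)$, and put
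$$\alpha_k:=\frac12\int(r-a_0)^2\,v_k,\qquad\theta_k:=\frac{\alpha_k}{\rho R_k^2}.$$
From (2.1) and (2.3) we get
$$\sum_{k\ge1}\alpha_kR_k\le CM,\qquad\sum_{k\ge1}\theta_k\le\frac{M}{\rho R^3}\le1,\qquad a\le a_0+\sum_{k\ge1}\alpha_k.\tag{4.5}$$

We may assume $\delta_0\le1/8$. Keep only those $k\ge1$ with $\alpha_k>0$ and $\rho R_k\le\delta_0$, and choose $\theta_0\ge0$ so that the remaining weights sum to one. Let $a_k$ be the scattering length of $v_0+v_k/\theta_k$. For this interaction the equation for $b$ in (2.1) gives $a_0\le b\le a_0+\rho R_k^2$ beyond $R$. Since $r-a_0\ge R_k/4$ on the support of $v_k$, the same equation gives
$$a_k-a_0\ge(1-8\rho R_k)\,\alpha_k/\theta_k.$$
The omitted $\alpha_k$ add up to at most $C\rho M$. Therefore (4.5) yields
$$\sum_{k\ge0}\theta_ka_k\ge a-C\rho M.\tag{4.6}$$

The Hamiltonian $H$ dominates the convex combination, with the weights $\theta_k$, of the Hamiltonians with interactions $v_0$ and $v_0+v_k/\theta_k$. By the Gibbs variational principle, the free energy is monotone and concave in the Hamiltonian. Applying Proposition 4.1 with the range $R_k$ to each term, we get
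$$f(\rho,T)\ge\sum_{k\ge0}\theta_k\,f_0(\rho^{-1}-a_k,T)-C\Lambda\rho^5\sum_{k\ge0}\theta_kR_k^3.$$
The last sum is at most $R^3+CM/\rho\le CR^3$. By the convexity of $f_0$, (2.4), and (4.6), the first sum is at least $f_0(\rho^{-1}-a,T)-C\rho^4M$. Since $M\le\rho R^3$, the proof is complete. ∎

## 5. THE TRIAL FUNCTIONS

We now turn free Fermi eigenfunctions into approximate eigenfunctions of (1.1). Let $R:=R_\rho$ and $M:=M(R)$, and let $K$ and $\ell$ satisfy
$$\rho\le K\le\frac1{2R},\qquad\ell\ge R,\qquad\ell K^4R^3\le c_0,\tag{5.1}$$
where $c_0$ is a small absolute constant. By (2.3) we have $M\le KR^3$.

Let $\Phi(y_1,\dots,y_n)$ be a linear combination of Slater determinants of the functions $\sin ky$, where $k\ell/\pi$ is a positive integer and $k\le K$. We assume that $-\Delta\Phi=E\Phi$ and that $\Phi$ has norm one on $\{0<y_1<\dots<y_n<\ell\}$. Note that $\Phi$ is defined for all real arguments.

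For $n$ particles in a box of length $\ell+(n-1)a$, put
$$y_j:=x_j-(j-1)a,\qquad\gamma_j:=y_{j+1}-y_j=g_j-a,\qquad F_j:=F(g_j),$$
$$\Psi_0:=\Phi(y)\prod_{j=1}^{n-1}F_j=\frac{\Phi(y)}{\prod_j\gamma_j}\,\prod_ju(g_j).$$
The quotient $\Phi/\prod_j\gamma_j$ is smooth by antisymmetry, so $\Psi_0$ has no singularity at $g_j=a$.

Let $\chi_0$ be a smooth nondecreasing function that vanishes on $(-\infty,2]$ and equals one on $[3,+\infty)$. With $t(g):=\log F(\max(g,R))$, define
$$\Psi:=\chi\Psi_0,\qquad\chi:=\chi_0\Big(4-\sum_jt(g_j)\Big)\prod_j\chi_0\Big(\frac{g_j+g_{j+1}}{R}\Big).$$
Then $\Psi$ lies in the form domain and depends linearly on $\Phi$.

On the support $\mathcal S$ of $\chi$, no two short gaps are adjacent, and the product of the $F_j$ over the long gaps is at most $e^2$. Since $|a|\le R/4$, we also have on $\mathcal S$
$$x_k-x_j\ge2R,\qquad\frac12\le\frac{y_k-y_j}{x_k-x_j}\le\frac32,\qquad k\ge j+2.\tag{5.2}$$
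Thus the $y_j$ are increasing, except possibly within a short pair. They all lie in $[-R,\ell+R]$, and those belonging to no short pair lie in $[0,\ell]$.

Let $G(z)$ be the annihilation operator that sets the first argument of an antisymmetric function equal to $z$. These operators anticommute. On functions with momenta at most $K$, the canonical anticommutation relations give
$$\|G^{(m)}(z)\|\le K^{m+1/2}.$$
In a product of such operators we may replace a factor by its difference with a neighboring factor, for which
$$\|G(y_{j+1})-G(y_j)\|\le K^{1/2}\min(2,K|\gamma_j|),\qquad|F_j|\,\|G(y_{j+1})-G(y_j)\|\le K^{3/2}u(g_j).\tag{5.3}$$
The operator $B:=G(z+\gamma/2)\,G(z-\gamma/2)/\gamma$ is smooth and even in $\gamma$. Writing it with a difference quotient for $K|\gamma|\le1$, and differentiating directly otherwise, we get
$$\|B\|\le K^2,\qquad\|\nabla B\|\le CK^3,\qquad\|\gamma^{-1}\partial_\gamma B\|\le\frac{CK^4}{(1+K|\gamma|)^2}.\tag{5.4}$$

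**Proposition 5.1** *Single out a fixed number of particles in such a way that no short pair is split, and prescribe which of them form short pairs. Let $z$ denote their $y$-coordinates. Let $\mathcal A_1(z)$ and $\mathcal A_2(z)$ be linear combinations of products of the operators $G$ and their derivatives, with one factor for each such particle. Let $\Pi$ be the product of the $F_j$ over all gaps other than the singled-out short ones. Then, for every nonnegative weight or measure $W(z)$,*
$$\sum\int_{\mathcal S}W\,|\mathcal A_1\Phi|\,|\mathcal A_2\Phi|\,\Pi^2\le C\int W\,\|\mathcal A_1\|\,\|\mathcal A_2\|\,dz,\tag{5.5}$$
*where the sum is over the labels of the singled-out particles, and each component of $z$ ranges over $[-R,\ell+R]$.*

PROOF: The long gaps contribute at most $e^4$ to $\Pi^2$. Suppose that there are $p$ further short pairs, and fix their $y$-coordinates as well as $z$. The remaining coordinates are increasing and lie in $[0,\ell]$, and their places among the fixed ones determine all the labels. Hence the sum over labels is an integral over disjoint subsets of one ordered simplex.

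By the Cauchy–Schwarz inequality, this integral is at most $\|\mathcal A_1\|\,\|\mathcal A_2\|$ times a factor $u(g)^2\|B\|^2\le CR^2K^4$ for each further pair. Integrating over the ordered positions of these pairs gives $(C\ell K^4R^3)^p/p!$. The sum over $p$ is bounded by (5.1). ∎

Sometimes a particle must be singled out only because it is the short partner of one on which no derivative acts. By (5.3), including it multiplies our bounds by at most $C(KR)^3$. We do not mention such partners again.

**Proposition 5.2** *If $c_0$ is small enough, then $\|\Psi\|^2\ge\frac12$ and $Q[\Psi]\le(E+CK^2)\,\|\Psi\|^2$.*

PROOF: We have $|\Psi|\ge|\Phi|$ wherever all $g_j\ge3R$ and $\sum_jt(g_j)\le1$. By (5.3), the pair density of $\Phi$ is at most $K^2\min(2,K\gamma)^2$. By (2.2) and Markov's inequality, the rest of the ordered simplex carries a mass at most
$$C\ell K^4R^3+C\ell K^2\int_R^\infty\frac{M}{g^2}\min(1,Kg)^2\,dg\le C\ell K^4R^3.$$
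This proves the first assertion.

By Green's formula, $Q[\Psi]-E\|\Psi\|^2=I_1+I_2+I_3+I_4$, where
$$I_1:=\operatorname{Re}\int\chi^2\,\overline{\Psi_0}\,\Big(-\Delta+\sum_jv(g_j)-E\Big)\Psi_0,$$
$$I_2:=-\operatorname{Re}\sum_j\int\delta(g_j)\,\chi^2\,\overline{\Psi_0}\,\big(D_j-v(\{0\})\big)\Psi_0,$$
$$I_3:=\int|\nabla\chi|^2\,|\Psi_0|^2,\qquad I_4:=\sum_{k\ge j+2}\int v(x_k-x_j)\,|\Psi|^2.$$
With a hard core, $I_1$ is taken over the region where all $g_j>r_0$, and $I_2$ is absent. We show that each term is at most $C\ell K^6R^3$. By (5.1) this completes the proof.

*The term $I_1$.* Let $\Phi_j$ be $\Phi$ multiplied by those of $F_{j-1},F_{j+1}$ whose gaps are short. Let $\Pi_j$ be the product of the other $F_k$ with $k\ne j$. From (1.4) we have $2F''=vF-4F'/\gamma$, and hence on $\mathcal S$
$$\Big(-\Delta+\sum_jv(g_j)-E\Big)\Psi_0=-2\sum_jF_j'\,\gamma_j\,D_j\Big(\frac{\Phi_j}{\gamma_j}\Big)\Pi_j+2\sum_{g_j,\,g_{j+1}\ \text{long}}F_j'F_{j+1}'\,\Phi\prod_{k\ne j,j+1}F_k.\tag{5.6}$$
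The cross term between a short gap and a long gap has been absorbed in the first sum. We estimate the contributions of (5.6) by (5.5).

If the gap $j$ has no short neighbor, then $\Phi_j=\Phi$ and $-F_j'\gamma_j=q(g_j)/\gamma_j$. We have $u,|q|\le CR$ on $[0,R]$, and $u|q|\le CM$ beyond $R$. By (5.4) these terms contribute at most
$$C\ell K^6\int_0^\infty\frac{u\,|q|}{(1+K|\gamma|)^2}\,dg\le C\ell K^6\Big(R^3+\frac MK\Big)\le C\ell K^6R^3.$$

If the gap $j$ has exactly one short neighbor, then it is itself long, and $\Phi_j$ corresponds to an operator $\mathcal A=G\,uB$. We have $\|\mathcal A\|\le CK^{5/2}R$ and $\|D_j\mathcal A\|+\|\mathcal A/\gamma_j\|\le CK^{5/2}$. The integration over the short gap gives a factor $R$, so the contribution is at most
$$C\ell K^5R^2\int_R^\infty|F'|\le C\ell K^5M\le C\ell K^6R^3.\tag{5.7}$$
With two short neighbors the operator is $uB\,uB$, and the bound gains a factor $C(KR)^3$.

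By (5.3), the second sum in (5.6) contributes at most
$$C\ell K^5\Big(\int_R^\infty g\,|F'|\,dg\Big)^2\le C\ell K^5M^2/R^2\le C\ell K^7R^4.$$

*The term $I_2$.* On $g_j=0$ the neighboring gaps are long, and
$$\big(D_j-v(\{0\})\big)\Psi_0=u(0)\,D_j\Big(\frac{\Phi}{\gamma_j}\prod_{k\ne j}F_k\Big).$$
When $D_j$ acts on $\Phi/\gamma_j$, (5.4) gives the bound $C\ell\,u(0)^2K^6|a|\le C\ell K^6R^3$. When it acts on $F_{j\pm1}$, we use $\|GB\|^2\le K^5$ and obtain (5.7) again.

*The term $I_3$.* On $\mathcal S$ we have
$$|\nabla\chi|^2\le\frac{C}{R^2}\,\#\{j:g_j+g_{j+1}\le3R\}+C\sum_{g_j\ \text{long}}|F_j'|^2.$$
By (5.3) and (5.5), the first part contributes at most $C\ell K^7R^4$. The second contributes at most
$$C\ell K^4\int_R^\infty g^2|F'|^2\,dg\le C\ell K^4M^2/R^3\le C\ell K^6R^3.$$

*The term $I_4$.* Single out the particles $j$, $j+1$, and $k$, and put $r:=y_k-y_j$. By (5.2) we have $r\ge R$ and $g_j\le2r$, and the potential is at most $\bar v(\max(2R,2r/3))$. By (5.3), the corresponding operator, including $F_j$, has norm at most $CK^{5/2}r$. If $k=j+2$ and $g_{j+1}$ is short, (5.3) absorbs $F_{j+1}$ as well, because $KR\le1$. The coordinate $y_{j+1}$ ranges over a length at most $Cr$. Hence
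$$I_4\le C\ell K^5\int_R^\infty r^3\,\bar v\big(\max(2R,2r/3)\big)\,dr\le C\ell K^5M\le C\ell K^6R^3.\qquad∎$$

## 6. SMALL-$\rho$ BEHAVIOR OF THE FREE ENERGY

It remains to assemble the trial functions into a thermodynamic upper bound and to compare it with Section 4.

**Proposition 6.1** *Under (1.3) we have $f(\rho,T)\le f_0(\rho^{-1}-a,T)+C\rho^5R_\rho^3\Lambda^3$.*

PROOF: With $R:=R_\rho$ and a large constant $C_1$, put
$$K:=C_1\rho\,\Lambda^{1/2},\qquad n:=\Big\lfloor\frac{c_0\,\rho}{2K^4R^3}\Big\rfloor,\qquad\ell:=n(\rho^{-1}-a)+a-\frac2K.$$
Then (5.1) holds for small $\rho$. We first find an eigenvalue $E$ of $n$ free fermions in $(0,\ell)$, with $d$ independent eigenfunctions of momenta at most $K$, such that
$$E-T\log d\le n\,f_0(\ell/n,T)+CK^2.\tag{6.1}$$
For $T=0$ the ground state has this property.

For $T>0$, let $Z_m$ be the partition function of $m$ fermions with momenta at most $K$. These numbers are elementary symmetric polynomials in the Boltzmann factors, so they are log-concave in $m$. Define $\mu$ by $e^{\beta\mu}=Z_{n-1}/Z_n$. Then $Z_me^{\beta\mu m}$ is largest at $m=n$.

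Adding a particle in a vacant one of the first $2n$ modes shows that $nZ_n\ge nZ_{n-1}e^{-\beta(2\pi n/\ell)^2}$. Thus $\mu\le16\pi^2\rho^2$. For large $C_1$, comparison of a sum with an integral gives
$$T\log\sum_mZ_me^{\beta\mu m}\ge\ell P(\mu,T)-\phi(0)-\frac\ell\pi\int_K^\infty\phi\ \ge\ \ell P(\mu,T)-C\rho^2.$$
There are at most $K\ell$ values of $m$. There are at most $(K\ell)^3$ distinct energies, since they are integer multiples of $(\pi/\ell)^2$. Hence some eigenvalue satisfies
$$E-T\log d\le\mu n-\ell P(\mu,T)+C\rho^2+4T\log(K\ell).$$
By (1.5), this implies (6.1).

Proposition 5.2 now provides a $d$-dimensional space of functions, in a box of length $\ell+(n-1)a$, on which $Q\le E+CK^2$. Place $\lfloor N/n\rfloor$ such boxes in a row, separated by corridors of width $1/K$. A box and its corridor have the total length $n/\rho-1/K$. For large $N$ this leaves room for the fewer than $n$ remaining particles, which we put in a fixed state with long gaps.

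On the supports of these functions, an interval of length $R$ contains at most two particles. By monotonicity, $\bar v(r)\le CM/r^4$ for $r\ge2R$. The total interaction across one corridor is therefore at most
$$C\sum_{i\ge0}(i+1)\,\bar v(K^{-1}+iR)\le\frac{CMK^2}{R^2}\le CK^2.$$
Taking tensor products and using the min-max principle, we get
$$f(\rho,T)\le\frac{E-T\log d+CK^2}{n}.$$
By (6.1) and (2.4), the right side is at most $f_0(\rho^{-1}-a,T)+CK^2/n$. Finally, $K^2/n\le C\rho^5R^3\Lambda^3$. ∎

Propositions 4.2 and 6.1 together give our main result.

**Theorem 6.2** *Assume that the interaction in (1.1) is repulsive and nonzero, possibly with a hard core, and that it satisfies (1.3). Let $a$ be its scattering length, let $R_\rho$ be defined by (2.3), and fix $\Theta>0$. Then, for all sufficiently small $\rho$ and all $0\le T\le\Theta\rho^2$,*
$$-C\rho^5R_\rho^3\,\Lambda\ \le\ f(\rho,T)-f_0\Big(\frac1\rho-a,\,T\Big)\ \le\ C\rho^5R_\rho^3\,\Lambda^3,\tag{6.2}$$
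*where $\Lambda=1$ for $T=0$ and $\Lambda=\log(1/\rho)$ for $T>0$.*

**Corollary 6.3** *Under the assumptions of Theorem 6.2 we have the following.*

(a) *The ground-state energy satisfies (1.6). If the interaction has finite range, the term $o(\rho^2)$ there is $O(\rho^3)$.*

(b) *Suppose that $v(r)=O(r^{-p})$ at infinity with $p>4$, and that $T/\rho^2$ is fixed. Let $P_0(\rho,T)$ be the pressure of the free Fermi gas at density $\rho$. Then*
$$f(\rho,T)=f_0(\rho^{-1},T)+a\,P_0+\tfrac12\,a^2\rho^2\,\partial_\rho P_0+o(\rho^4).$$

PROOF: Part (a) follows from (1.5) and (6.2), since $\rho R_\rho^3\to0$ in general and $R_\rho=R_*$ for finite range. In part (b) we have $R_\rho=O(\rho^{-1/(p-1)})$, so the error in (6.2) is $O(\rho^{5-3/(p-1)}\Lambda^3)=o(\rho^4)$. It remains to expand $f_0$ in its first argument. By scaling, the Taylor remainder is $O(\rho^5)$. ∎

## 7. EXAMPLES

We close by comparing (6.2) with the solvable cases and applying it to two others.

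**Example 7.1 (Hard rods)** For a pure hard core we have $a=r_0$, and the middle expression in (6.2) vanishes. The ground-state energy is
$$f(\rho,0)=\frac{\pi^2}{3}\rho^2\big[1+2\rho a+3(\rho a)^2+4(\rho a)^3+O(\rho^4)\big].$$

**Example 7.2 (The Lieb–Liniger gas)** For $v=c\,\delta_0$ we have $u(r)=r+2/c$ and $a=-2/c$. The known strong-coupling expansion [12] reads
$$f(\rho,0)=\frac{\pi^2}{3}\rho^2\Big[1+2\rho a+3(\rho a)^2+4\Big(1-\frac{\pi^2}{15}\Big)(\rho a)^3+O(\rho^4)\Big].$$
This agrees with Corollary 6.3(a), but its cubic coefficient differs from that of Example 7.1. Thus the order $\rho^5$ in (6.2) cannot be improved at $T=0$, and the universal part of the expansion in $\rho a$ ends with (1.6).

**Example 7.3 (A square barrier)** Let $v=2\kappa^2$ on $[0,1]$ and $v=0$ elsewhere. Then $u$ is a multiple of $\cosh\kappa r$ on $[0,1]$, and $a=1-\kappa^{-1}\coth\kappa$. If $\kappa\tanh\kappa=1$, then $a=0$. These penetrable bosons have the free energy of noninteracting fermions up to $O(\rho^5\Lambda^3)$.

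**Example 7.4 (An inverse-power tail)** For a hard core with the repulsive tail $v(r)=r^{-6}$ we have $R_\rho=O(\rho^{-1/5})$. The error in (6.2) is then $O(\rho^{22/5}\Lambda^3)$. By scaling, one expects a tail $r^{-4}$ to contribute at the order $\rho^4$ itself, so the third moment in (1.3) should be optimal. We have not proved this last statement.
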